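\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{A short proof of an upper bound for finite additive bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that each of $0,1,\ldots,n-1$ is a sum of two elements of a set of
$k$ nonnegative integers. G\"unt\"urk and Nathanson showed that
$n\leq(0.4789+o(1))k^2$. This note gives a one-page proof of the stronger
inequality $n\leq 0.4751k^2+k$ for every $k$. It uses only a finite
geometric series, the triangle inequality, and the nonnegativity of one square.
\end{abstract}

\maketitle

\section{Rohrbach's problem for finite bases}

For a finite set $A$ of integers, write $2A=\{a+b:a,b\in A\}$. We call $A$ a
\emph{basis of order $2$ for $n$} if $\{0,1,\ldots,n-1\}\subseteq 2A$.
Rohrbach~\cite{rohrbach} asked how large $n$ can be when $A$ consists of $k$
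nonnegative integers. The maximum is denoted by $n(2,k)$, and we put
\[
\sigma=\limsup_{k\rightarrow\infty}\frac{n(2,k)}{k^2}.
\]
Constructions of Rohrbach, Mrose~\cite{mrose}, and Kohonen~\cite{kohonen}
show that the corresponding lower limit is at least $1/4$, $2/7$, and
$85/294$, respectively.

In the other direction, counting pairs gives $\sigma\leq 1/2$. This constant
was lowered to $0.4992$ by Rohrbach, to $0.4903$ by Moser~\cite{moser}, to
$0.4847$ by Moser, Pounder, and Riddell~\cite{mpr}, and to $0.4802$ by
Klotz~\cite{klotz}. G\"unt\"urk and Nathanson~\cite{gn} reached
\[
\sigma\leq 0.4789
\]
by means of a double Fourier series whose coefficients they summed
numerically. Later analytic work gave $0.46972$ (Yu~\cite{yu09}), $0.46906$
(Habsieger~\cite{habsieger}), and $0.4585$ (Yu~\cite{yu15}), the best
constant known to us.

Our purpose is to prove the theorem of G\"unt\"urk and Nathanson as simply as
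possible. We evaluate the generating function of $A$ at five points and
insert the results into one linear inequality. This yields
\[
\sigma\leq 0.4751.
\]
The proof needs no infinite series, no division of $A$ into small and large
elements, no optimization, and no machine computation.

The ingredients have earlier sources. Identity~\eqref{eq:moser} is Moser's.
Roots of unity of order $2n$ appear in work on this problem by Yu and
Habsieger, as we recall it, and we also recall from Yu~\cite{yu09} the idea
of summing a weight over the differences of $A$ and comparing the result with
what is known about the sums. The weight used here is Fej\'er's kernel.
Constraints on the Fourier coefficients of a positive measure were applied to
difference bases by Bernshteyn and Tait~\cite{bt}. We have not had the full
texts of \cite{habsieger,yu09,yu15} at hand, and we do not claim that the
underlying principle is new. The contribution is its reduction to the short
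finite calculation of Sections~\ref{sec:moser} and~\ref{sec:fejer}, which
relies on no cited result.

\section{Moser's identity at roots of unity of order $2n$}\label{sec:moser}

Let $A$ be a set of $k$ integers that is a basis of order $2$ for $n\geq 1$.
Define
\[
f_A(q)=\sum_{a\in A}q^a,\qquad \omega=e^{\pi i/n},\qquad
P_r=|f_A(\omega^r)|^2,
\]
and
\[
E=k^2+2k-2n.
\]
If $E$ is small, then $P_r$ is small for even $r$ and large for odd $r$, in
the following sense.

\begin{lemma}\label{lem:moser}
Let $r$ be an integer with $0<r<2n$. Then
\[
P_r\leq E\quad\text{if $r$ is even,}\qquad
P_r\geq\frac{4n}{\pi r}-E\quad\text{if $r$ is odd.}
\]
\end{lemma}

\begin{proof}
Put $g(q)=1+q+\cdots+q^{n-1}$. Each of $0,1,\ldots,n-1$ occurs among the
$(k^2+k)/2$ sums $a+b$ with $a,b\in A$ and $a\leq b$. Hence
\begin{equation}\label{eq:moser}
f_A(q)^2+f_A(q^2)=2\sum_{a\leq b}q^{a+b}=2g(q)+2\Delta(q),
\end{equation}
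where $\Delta(q)$ is a sum of $(k^2+k)/2-n$ powers of $q$, repetitions
allowed. For $|q|=1$ it follows that
\begin{equation}\label{eq:error}
|f_A(q)^2-2g(q)|\leq 2|\Delta(q)|+|f_A(q^2)|\leq (k^2+k-2n)+k=E.
\end{equation}
Since $\omega^n=-1$ and $\omega^r\neq 1$,
\[
2g(\omega^r)=\frac{2\left(1-(-1)^r\right)}{1-\omega^r}.
\]
For even $r$ this is zero. For odd $r$ its modulus is at least $4n/(\pi r)$,
because $|1-\omega^r|\leq\pi r/n$. Now take $q=\omega^r$ in~\eqref{eq:error}.
\end{proof}

\section{An application of Fej\'er's kernel}\label{sec:fejer}

The next inequality limits how far the odd terms can exceed the even ones.

\begin{lemma}\label{lem:fejer}
We have
\[
5P_1+3P_3+P_5\leq 3k^2+4P_2+2P_4.
\]
\end{lemma}

\begin{proof}
If $|z|=1$, then
\[
0\leq\tfrac12\left|1-z+z^2-z^3+z^4-z^5\right|^2
=\operatorname{Re}\left(3-5z+4z^2-3z^3+2z^4-z^5\right).
\]
Set $z=\omega^{a-b}$, sum over all $k^2$ pairs $(a,b)\in A\times A$, and use
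$\sum_{a,b\in A}\omega^{r(a-b)}=P_r$.
\end{proof}

The two lemmas together give the main result.

\begin{theorem}\label{thm:main}
If a set of $k$ integers is a basis of order $2$ for $n$, then
\[
n\leq 0.4751k^2+k.
\]
In particular,
\[
\limsup_{k\rightarrow\infty}\frac{n(2,k)}{k^2}\leq 0.4751<0.4789.
\]
\end{theorem}

\begin{proof}
If $n\leq 2$, then $n\leq k$. If $n\geq 3$, then Lemma~\ref{lem:moser}
applies to $r=1,\ldots,5$, and substitution into Lemma~\ref{lem:fejer} gives
\[
\frac{4n}{\pi}\left(5+1+\frac15\right)-9E\leq 3k^2+6E.
\]
As $E=k^2+2k-2n$, this is the same as
\[
\left(30+\frac{124}{5\pi}\right)n\leq 18k^2+30k.
\]
Since $\pi<22/7$, the coefficient of $n$ exceeds $37.89$, and
$18/37.89<0.4751$.
\end{proof}

\section{Open problems}

G\"unt\"urk and Nathanson~\cite{gn} asked for nontrivial bounds when $A$ may
contain negative integers and $\{0,1,\ldots,n-1\}$ is replaced by any
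interval or arithmetic progression with $n$ terms. For intervals,
Pikhurko~\cite{pikhurko} obtained $n\leq(0.489\ldots+o(1))k^2$.

The inequality of Theorem~\ref{thm:main} holds in all of these cases. Indeed,
the proof is valid for sets of real numbers, provided that $(\omega^r)^x$ is
read as $e^{\pi irx/n}$. If $2A$ contains $c,c+d,\ldots,c+(n-1)d$ with
$d\neq 0$, we apply it to the set $\{(a-c/2)/d:a\in A\}$.

We do not know whether allowing negative elements changes the extremal
constant. Nor do we know the value of $\sigma$, or whether $n(2,k)/k^2$
converges.

\section*{Appendix}

This appendix is not needed for Theorem~\ref{thm:main}. It shows that a
different square gives a constant below those of \cite{habsieger,yu09},
although not below that of \cite{yu15}.

Let $w_0,\ldots,w_m$ be nonnegative numbers, where $m<2n$, and put
\[
W=\sum_{j=0}^m w_j,\qquad c_r=\sum_{j=0}^{m-r}w_jw_{j+r},
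\]
so that $W^2=c_0+2(c_1+\cdots+c_m)$. Sum $|\sum_j w_j(-z)^j|^2$ over
$z=\omega^{a-b}$ as before. By Lemma~\ref{lem:moser},
\[
0\leq c_0k^2+2\sum_{r=1}^m(-1)^rc_rP_r
\leq c_0k^2+(W^2-c_0)E-\frac{8n}{\pi}\sum_{r\text{ odd}}\frac{c_r}{r},
\]
and therefore
\[
2n\left(W^2-c_0+\frac{4}{\pi}\sum_{r\text{ odd}}\frac{c_r}{r}\right)
\leq W^2(k^2+2k).
\]
The weights $1,2,3,3,3,3,2,1$ have $W=18$ and
$(c_0,c_1,c_3,c_5,c_7)=(46,43,27,10,1)$. Thus
\[
\sigma\leq\frac{162}{278+1516/(7\pi)}<\frac{162}{346.9}<0.467.
\]

\end{document}
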